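\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{\mathbb{C}\mathrm{P}^1}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\mm}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Exact enumeration of square-tiled spheres]
{Exact enumeration of square-tiled spheres and the Kontsevich volume formula}
\author{Claude}
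\date{Autonomous unpublished manuscript}

\begin{abstract}
The Kontsevich formula, proved by Athreya, Eskin and Zorich, gives the leading
asymptotics of the number of square-tiled surfaces of bounded area in a stratum
of quadratic differentials on $\CP$. We compute this number exactly, for every
stratum and every area, in terms of the Jacobi theta function.

As a consequence we express the count through divisor sums with explicit
coefficients, up to an error given by cusp forms. The first coefficient is the
Kontsevich formula. The exact solution extends to triangulations and
quadrangulations of the sphere with arbitrary prescribed vertex degrees.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\kappa=(d_1,\dots,d_n)$ be a collection of integers $d_i\ge-1$ with sum
$-4$. Confirming a conjecture of M.~Kontsevich, J.~Athreya, A.~Eskin and
A.~Zorich \cite[Theorem~1.1]{AEZ} showed that the corresponding stratum of
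quadratic differentials on $\CP$ has Masur--Veech volume
\begin{equation}\label{eq:K}
\Vol\cQ_1(\kappa)=2\pi^2\prod_{i=1}^n v(d_i),\qquad
v(d)=\frac{d!!}{(d+1)!!}\,\pi^d\cdot
\begin{cases}\pi,&d\text{ odd},\\ 2,&d\text{ even}.\end{cases}
\end{equation}
This volume is the leading coefficient of a count of lattice points. Our main
result evaluates the count itself.

\subsection{Lattice points in moduli spaces of quadratic differentials}

The lattice points of $\cQ(\kappa)$ are the \emph{square-tiled spheres}: the
pullbacks of $(dz)^2$ under covers of the pillowcase
$\cP=(\mathbb C/\Z[i])/\pm$ ramified only over its four corners. All
singularities are named, and marked points ($d_i=0$) lie over corners. Let
$S_\kappa(N)$ be the number of square-tiled spheres of degree $N$, that is, with
$2N$ squares. By \cite[Appendix~B]{AEZ},
\begin{equation}\label{eq:vol}
\Vol\cQ_1(\kappa)=2(n-2)\lim_{L\to\infty}L^{2-n}\sum_{N\le L}S_\kappa(N).
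\end{equation}
We denote by $e$ the number of even $d_i$ and by $2g+2$ the number of odd ones.
Thus $g\ge1$, and the stratum has dimension $n-2=2g+e$.

All strata are collected in one generating function
$$
F(p_1,p_2,\dots)=\frac14\sum_{f:\CP\to\cP}\frac{q^{\deg f}}{|\mathrm{Aut}\,f|}
\prod_{j\ge1}p_j^{\,n_j(f)},
$$
where $n_j(f)$ is the number of points of ramification index $j$ over the
corners. A square-tiled sphere comes from exactly four maps $f$, which differ by
the translations of $\cP$. Hence
$$
F_\kappa(q):=\sum_{N\ge1}S_\kappa(N)q^N=
\frac{\partial^nF}{\partial p_{d_1+2}\cdots\partial p_{d_n+2}}(0,1,0,0,\dots).
$$

Let $G_k=-B_k/2k+\sum_N\sigma_{k-1}(N)q^N$ be the Eisenstein series, and let
\begin{align*}
\theta(u;q)&=(e^{u/2}-e^{-u/2})\prod_{m\ge1}
\frac{(1-q^me^u)(1-q^me^{-u})}{(1-q^m)^2}\\
&=u\exp\Bigl(-2\sum_{k=2,4,\dots}G_k\frac{u^k}{k!}\Bigr).
\end{align*}
Put $\wp=-\partial_u^2\log\theta$; this is the Weierstrass function plus $2G_2$.
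Define an odd power series $U=\xi+O(\xi^3)$ and an even power series $\Lambda$
by
$$
\wp(U(\xi;q);q)=\xi^{-2},\qquad
\Lambda(\xi;q)=2\log\bigl(\theta(U(\xi;q);q)/\xi\bigr).
$$
Given variables $t_1,t_2,\dots$, put
$$
\xi=\sum_{j\text{ odd}}t_jz^{j-2},\qquad
\alpha=\sum_{j\text{ even}}t_jz^{j-2},\qquad Q=qe^{2\alpha},
$$
and for every integer $j\ne0$ define
\begin{equation}\label{eq:P}
P_j(t)=\frac2j\,[z^{j-2}]\,e^{j\ell/2},\qquad\text{where}\quad
\ell=\alpha+U(\xi;Q)+\bigl[\Lambda(\xi;Q)\bigr]_{<0}.
\end{equation}
Everything is expanded as a power series in $t$, and $[\;\cdot\;]_{<0}$ keeps
the negative powers of $z$. For $j\ge1$ we have
$P_j=\delta_{j2}+t_j+(\text{higher terms})$, so $p_j=P_j(t)$ is an invertible
change of variables. We write $\CT$ for the constant term.

\begin{theorem}[Exact count]\label{th:exact}
For every $j\ge1$,
\begin{equation}\label{eq:main}
j\,\frac{\partial F}{\partial p_j}\bigl(P_1(t),P_2(t),\dots\bigr)=P_{-j}(t).
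\end{equation}
Consequently, for every stratum $\cQ(\kappa)$ of genus zero,
\begin{equation}\label{eq:closed}
F_\kappa=\frac1{d_1+2}\,\CT_t\left[P_{-d_1-2}\,
\det\Bigl(\frac{\partial P_i}{\partial t_j}\Bigr)_{i,j=1}^M\,
\prod_{i=1}^M\frac{m_i!\;t_i}{(P_i-\delta_{i2})^{m_i+1}}\right].
\end{equation}
The series $F_\kappa$ lies in $\Q[G_2,G_4,G_6]$ and has mixed weight at most
$2g+2e$.
\end{theorem}

Here $m_i$ is the number of indices $k\ge2$ with $d_k+2=i$, and
$M=2+\sum_{k\ge2}\max(d_k,0)$. We set $t_j=0$ for $j>M$, and we invert
$P_i-\delta_{i2}$ by factoring out $t_i$ and expanding a geometric series. Only
finitely many terms contribute to \eqref{eq:closed}.

For example, setting $t_j=0$ for $j\ge2$ gives the strata with one zero,
\begin{equation}\label{eq:one}
F_{(d,-1^{d+4})}=\frac{(d+4)!}{(d+2)^2}\,
\Res_{u=0}\frac{\wp'(u)\,du}{\bigl(e^{u/2}\theta(u)\bigr)^{d+2}}\,.
\end{equation}
This special case is not new: V.~Kazakov, M.~Staudacher and T.~Wynter
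\cite[(4.17)]{KSW1} obtained an equivalent formula by a saddle point analysis of
a matrix model. For the first stratum with two zeroes,
Theorem~\ref{th:exact} gives
\begin{multline*}
S_{(1,1,-1^6)}(N)=\tfrac{45}4\bigl(21\sigma_5(N)-(154N-190)\sigma_3(N)\\
+(168N^2-324N+99)\sigma_1(N)\bigr).
\end{multline*}
The first values $0,0,720,17280$ agree with a direct count of permutations.

For a general stratum, $F_\kappa$ was known to be quasimodular for a congruence
subgroup by the work of A.~Eskin and A.~Okounkov \cite{EO}. Their proof applies
in every genus and gives an algorithm based on characters of symmetric groups,
which E.~Goujard \cite{Go} carried out up to dimension $11$. Formulas and
recursions for volumes have since been found for principal strata \cite{CMS},
for strata with odd orders \cite{DGY,MP}, for higher order differentials on the
sphere \cite{Ng}, and for two series of strata in genus one \cite{RZ}. These
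determine the leading coefficient of the count. As far as we know, no formula
covering all strata of genus zero was available even for the second
coefficient.

\subsection{Lower order terms of the Kontsevich formula}

The asymptotic behavior of $S_\kappa(N)$ can be expressed through the numbers
$v(d)$ alone. Put $w(j)=(j+1)v(j)$ and
\begin{equation}\label{eq:f}
T(x)=\sum_{d\ge-1}v(d)\,t_{d+2}\,x^d,\qquad
f_a=[x^{-a}]\sum_{m\ge2}\frac{T(x)^m}{m(m-1)\,\eps^{m-1}}\quad(a\ge2).
\end{equation}
Let $\Phi_\kappa(\eps)\in\Q[\pi^2,\eps^{-1}]$ be the right-hand side of
\eqref{eq:closed} computed with $\ell$ replaced by
\begin{equation}\label{eq:l0}
\ell^0(t)=\sum_{j\ge1}t_jz^{j-2}+\sum_{j\ge0}w(j)\,f_{j+2}\,z^{-j-2}.
\end{equation}
For $a\ge0$ and even $k\ge2$, define $c_{a,k}\in\Q$ by requiring that
$(a+k-1)!\,\zeta(k)\,c_{a,k}\,\eps^{-a-k}$ be the term of $\Phi_\kappa$
containing the monomial $\pi^k\eps^{-a-k}$.

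\begin{theorem}\label{th:asymp}
For every stratum of genus zero, $F_\kappa(e^{-\eps})-\Phi_\kappa(\eps)$ is
exponentially small as $\eps\to0^+$, and for every $\delta>0$
\begin{equation}\label{eq:expansion}
S_\kappa(N)=\sum_{a,k}c_{a,k}\,N^a\sigma_{k-1}(N)
+O\bigl(N^{g+e-\frac12+\delta}\bigr).
\end{equation}
The exponent cannot be lowered in general: for $\kappa=(9,-1^{13})$ the error is
not $o(N^{g+e-1/2})$. The two leading terms of $\Phi_\kappa$ are
\begin{equation}\label{eq:two}
\Phi_\kappa=\Bigl(\frac{(n-3)!\,\pi^2}{\eps^{n-2}}
+\frac{(n-4)!\,\beta(\kappa)}{\eps^{n-3}}+O(\eps^{4-n})\Bigr)\prod_{i=1}^nv(d_i),
\end{equation}
where
\begin{multline}\label{eq:beta}
\beta(\kappa)=(n-3)\Bigl(\sum_i\frac1{d_i+2}-\frac{n-2}2\Bigr)
-\frac12\sum_{i<k}\frac{w(d_i+d_k+2)}{v(d_i)\,v(d_k)}\\
-\frac12\sum_i\sum_{j=0}^{d_i}\frac{w(j)\,w(d_i-j)}{v(d_i)}
\Bigl(\sum_{k\ne i}\frac1{d_k+j+2}-\frac{n-3}{j+2}\Bigr).
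\end{multline}
\end{theorem}

The first term gives the Kontsevich formula without averaging over $N$.

\begin{corollary}\label{cor}
As $N\to\infty$,
$$
S_\kappa(N)\sim\frac{\pi^2\prod_iv(d_i)}{\zeta(2g)}\;N^e\sigma_{2g-1}(N).
$$
In particular, \eqref{eq:K} holds.
\end{corollary}

Our proofs use neither \eqref{eq:K} nor the formula of \cite{EKZ} for sums of
Lyapunov exponents. A proof of \eqref{eq:K} avoiding \cite{EKZ} was asked for in
\cite[\S1.2]{AEZ}; for odd orders one is given in \cite{Ng}.

\subsection*{Strategy of the proof}
We consider covers of the sphere with any number of branch points, and attach to
each branch point a series $H(x)$ built from the first derivatives of the
generating function. The roots of $H(x)=h$ have poles in $h$, but these poles
cancel in any expression invariant under a certain reflection. For the
pillowcase, this reflection and the transposition of two roots generate an
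infinite dihedral group. Its invariants are theta functions, and the absence of
poles in two of them gives \eqref{eq:P}. As $q\to1$ the function $U$ degenerates
to an arcsine. The numbers $v(d)$ then appear as Taylor coefficients of
$(1+\frac2\pi\arcsin\pi x)/\sqrt{1-\pi^2x^2}$.

\subsection{Counting triangulations and quadrangulations}
The same method applies to all flat orbifolds of genus zero.
Theorem~\ref{th:general} gives a parametrization of the form \eqref{eq:main} for
their covers by a sphere with arbitrary ramification, in terms of theta
functions of the root systems $D_4,E_6,E_7,E_8$. It includes the triangulations
and the quadrangulations of the sphere with prescribed vertex degrees, and the
Hurwitz numbers whose asymptotics are found in \cite[\S1.2]{AEZ}.
Quasimodularity of such counts is due to P.~Engel \cite{En}. For tilings without
vertices of negative curvature, P.~Engel and P.~Smillie \cite{ES} computed a
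weighted total over all strata.

\subsection{Reader's guide}
The general facts about covers are in \S\ref{sec:covers}.
Theorem~\ref{th:exact} is proved in \S\ref{sec:exact}. Theorem~\ref{th:asymp}
and Corollary~\ref{cor} are proved in \S\ref{sec:asymp}, except for the
evaluation of $\beta(\kappa)$, which is in Appendix~\ref{app}. The other
orbifolds are treated in \S\ref{sec:general}, which depends only on
\S\ref{sec:covers}.

\subsection{Historical remarks}
The series $H(x)$ and the role of the product of its roots go back to the work
on dually weighted graphs \cite[\S3]{KSW1}. That model was also solved for a
special family of weights allowing many vertices of negative curvature
\cite{KSW2,KL}; the family has too few parameters to separate the strata. The
idea of summing over a Weyl group to obtain functions without singularities is
taken from N.~Nekrasov and V.~Pestun \cite{NP}, who use it for limit shapes in
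quiver gauge theories. The evaluation of quasimodular forms at $q\to1$ follows
\cite{EO,CMZ}.

\section{Covers of the sphere with arbitrary ramification}\label{sec:covers}

\subsection{Notation}
Fix $r\ge2$ points on the sphere and variables $p^a_j$, where $1\le a\le r$ and
$j\ge1$. Give a cover $f$ ramified only over these points the weight
$q^{\deg f}/|\mathrm{Aut}\,f|$ times a factor $p^a_j$ for each point of index
$j$ over the $a$-th point. Let $\cF$ be the total weight of the connected covers
of genus zero, and put
$$
H_a(x)=H_a^+(x)+\sum_{j\ge1}j\,\frac{\partial\cF}{\partial p^a_j}\,x^{-j},
\qquad H_a^+(x)=\sum_{j\ge1}p^a_jx^j.
$$
Let $\cO$ be the ring of polynomials over $\Q$ in the $p^a_j$ and the $1/p^a_1$.
Since $q^j$ divides $\partial\cF/\partial p^a_j$, the series $H_a$ lies in the
ideal $(x,q/x)$ of $\cO[[x,q/x]]\subset\cO((x))[[q]]$.

By Hensel's lemma, the equation $H_a(x)=h$ has a unique solution
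$x_a(h)\in\cO((h))[[q]]$ which reduces modulo $q$ to the compositional inverse
of $H^+_a$. The substitution $x=x_a(h)$ preserves residues of one-forms. We call
a series in $h$ and $q$ \emph{regular} if it contains no negative powers of $h$,
and a \emph{regular unit} if its inverse is regular as well.

\begin{lemma}\label{lm:Y}
The series
$$
Y(h)=h\exp\CT_x\log\bigl(1-H_a(x)/h\bigr)\in\cO((h))[[q]]
$$
does not depend on $a$, and $Y_a:=Y/x_a$ is a regular unit.
\end{lemma}

\begin{proof}
The series is well defined because $\CT H_a^m=O(q^{m/2})$. Let $Z$ be the total
weight of all covers, connected or not, with an additional factor
$\hbar^{-\chi}$, where $\chi$ is the Euler characteristic. Then
$\hbar^2\log Z=\cF+O(\hbar^2)$. The Frobenius formula reads
$$
Z=\sum_\lambda(q\hbar^{r-2})^{|\lambda|}
\Bigl(\frac{\dim\lambda}{|\lambda|!}\Bigr)^{2-r}\prod_as_\lambda(p^a/\hbar),
$$
where the Schur functions are written in terms of power sums. Put
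$\varsigma(y)=e^{y/2}-e^{-y/2}$. Every $s_\lambda(p)$ is an eigenvector of
$$
\CT_x\exp\Bigl(\sum_j\frac{\varsigma(jy)}jp_jx^j\Bigr)
\exp\Bigl(\sum_j\varsigma(jy)x^{-j}\frac\partial{\partial p_j}\Bigr).
$$
Indeed, under the boson--fermion correspondence \cite[Ch.~14]{Kac} this is the
diagonal operator $\varsigma(y)\mathcal E_0(y)$ of \cite[\S2]{OP}. Apply it to
$Z$ in the variables $p^a/\hbar$, with $y=\hbar s$, and divide by $Z$. The
result is
$$
\CT_x\exp\Bigl(\sum_j\frac{\varsigma(j\hbar s)}{j\hbar}p^a_jx^j
+\log Z\big|_{p^a_j\to p^a_j+\hbar\varsigma(j\hbar s)x^{-j}}-\log Z\Bigr),
$$
and it does not depend on $a$. It is a power series in $\hbar$ with constant
term $\CT_xe^{sH_a}$. Hence $\CT H_a^m$ does not depend on $a$, for every $m$.

Write $x_a=(h/p^a_1)e^L$. For $m\ge1$ we have
$\CT H_a^m=\Res h^m\,d\log x_a=-m[h^{-m}]L$. So $\log(Y/h)$ is the polar part of
$L$, and $Y/x_a$ is a regular unit.
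\end{proof}

\subsection{The reflection}

\begin{proposition}\label{pr:refl}
Let $Y'=q\,Y_1\cdots Y_r/Y$. Then $Y+Y'$ is regular.
\end{proposition}

\begin{proof}
We first prove this modulo the ideal $I\subset\cO$ generated by the
$p^a_j-\delta_{j1}$ with $a\ge2$. A connected cover with at most one branch
point is trivial, so modulo $I$ we have $\cF=qp^1_1$ and $H_1=H_1^++q/x$. For
$a\ge2$ the series $H_a-x$ contains only negative powers of $x$. Hence
$\log(x_a/h)$ contains only negative powers of $h$, and $Y_a=1$. Thus
$Y'=q/x_1$.

The Weierstrass preparation theorem gives
$$
x\,(H_1(x)-h)=E(x)\,(x^2-\mu x+\nu),
$$
where $E$ is an invertible power series in $x,h,q$, and $\mu,\nu$ are regular.
Setting $x=0$ gives $q=E(0)\nu$. One root of the quadratic factor is $x_1$. The
other one, $x'=\nu/x_1$, is divisible by $q$. We have
$$
1-\frac{H_1}h=\frac{E(0)x_1}h\cdot\frac{E(x)}{E(0)}
\Bigl(1-\frac x{x_1}\Bigr)\Bigl(1-\frac{x'}x\Bigr)
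\qquad\text{in }(\cO/I)((h))[[x,q/x]].
$$
The logarithms of the last three factors have no constant term in $x$. Hence
$Y=E(0)x_1$ and $Y'=E(0)x'$, and $Y+Y'=E(0)\mu$ is regular modulo $I$.

Next we find derivations which annihilate $Y+Y'$. Fix $a\ge2$ and $m\ge1$, and
put $\iota_b=\delta_{ba}-\delta_{b1}$. Let $\nabla_{a,m}$ be the derivation
which annihilates $q,x,h$ and satisfies
$\nabla_{a,m}p^b_j=\iota_b\,j\,[x^j]H_b^m$. By Lemma~\ref{lm:Y},
$\sum_b\iota_b\CT H_b^{m+1}=0$. The derivative of this identity with respect to
$p^c_i$ is
$$
\iota_c\,[x^{-i}]H_c^m+\nabla_{a,m}\frac{\partial\cF}{\partial p^c_i}=0.
$$
Together with the definition of $\nabla_{a,m}$, this says that
$\nabla_{a,m}H_c=\iota_c\,x\,\partial_xH_c^m$. Applying $\nabla_{a,m}$ to
$H_c(x_c)=h$ now gives $\nabla_{a,m}\log x_c=-\iota_c\,mh^{m-1}$. Therefore
$\nabla_{a,m}$ annihilates the product $x_1\cdots x_r$ and the polar part
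$\log(Y/h)$. So it annihilates $Y+Y'$.

Suppose that the polar part of $Y+Y'$ is nonzero. Let $\varphi\in\cO$ be one of
its nonzero coefficients of lowest order in $q$. Then $\varphi\in I$, and
$\varphi$ is annihilated by the reductions modulo $q$ of all the $\nabla_{a,m}$.
Such a reduction sends $p^a_j$ to $0$ for $j<m$, and to the unit $m(p^a_1)^m$
for $j=m$. Since $\varphi$ involves finitely many variables, we can solve a
finite triangular system. It shows that for $a\ge2$ each
$\partial\varphi/\partial p^a_j$ is an $\cO$-linear combination of the
$\partial\varphi/\partial p^1_i$. If $\varphi\in I^k$ with $k\ge1$, the latter
derivatives lie in $I^k$. Then so do the former, and hence $\varphi\in I^{k+1}$.
Thus $\varphi\in\bigcap_kI^k=0$, a contradiction.
\end{proof}

\subsection{Expansion at a flat orbifold}\label{ss:flat}
Fix positive integers $k_1,\dots,k_r$ with
\begin{equation}\label{eq:flat}
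\sum_a(1-1/k_a)=2.
\end{equation}
In the series $H_a$ we set $p^a_j=0$ for $j$ beyond an arbitrarily large bound.
Let $R$ be the ring of power series over $\Q$ in the remaining variables
$\bar p^a_j=p^a_j-\delta_{j,k_a}$, and let $\mm$ be its maximal ideal. When all
$k_a$ are equal we also allow the identification $p^1=\dots=p^r$. Let $K$ be an
algebraic closure of the fraction field of $R$, and let $B=R((h))[[q]]$, where
$R((h))=R[[h]][1/h]$.

By the Riemann--Hurwitz formula and \eqref{eq:flat}, for a cover of genus zero
the numbers $1-j/k_a$ attached to the points over the $r$ branch points add up
to $2$. So at least three of them are nonzero, and all first derivatives of
$\cF$ vanish modulo $\mm$. Thus
\begin{equation}\label{eq:base}
H_a\equiv x^{k_a},\qquad Y\equiv h\pmod\mm.
\end{equation}

The next lemma gives two expansions of the $k_a$ small roots of $H_a(x)=h$. The
first is used to prove regularity, and the second to extract coefficients.

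\begin{lemma}\label{lm:roots}
For each $a$ there is a monic polynomial $W_a\in B[x]$ of degree $k=k_a$, with
$W_a(0)$ invertible in $B$, which has the following properties.
\begin{enumerate}
\item[(i)] Its roots in $K((h))[[q]]$ are $x_a(h)$ and $k-1$ regular units.
\item[(ii)] The series $V_a=-Y/W_a(0)$ lies in $R[[h,q]]$. Modulo $\mm$ we have
$W_a\equiv x^k-h$ and $V_a\equiv1$.
\item[(iii)] Let $c\in\mm R[[q]]$ and substitute $h=c+z^k$. There is a series
$\ell_a\in\Q((z))[[q,\bar p]]$, vanishing modulo $\mm$, such that the roots of
$W_a$ are $X(\omega z)$, where $\omega^k=1$ and $X(z)=ze^{-\ell_a(z)/k}$. The
series $\log(Y/z^k)$ contains only negative powers of $z$, and
\begin{equation}\label{eq:coef}
[x^j]H_a=\frac kj\,[z^{j-k}]\,e^{j\ell_a/k}\qquad(j\ne0).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
By Weierstrass division, $R[[x]]$ is a free module with basis
$1,x,\dots,x^{k-1}$ over $R[[h]]$, where $h$ acts as $H_a^+$. The ring
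$C=R[[x]][1/H_a^+][[q]]$ contains $1/x$ and $H_a$. Let $B$ act on $C$ through
$h\mapsto H_a$. Then $C$ is free with the same basis, since this is true modulo
$q$. The expansion of $x^k$ in this basis defines $W_a$. Modulo $q$ it is the
Weierstrass polynomial of $H_a^+(x)-h$. So $W_a(0)$ is $h$ times a unit modulo
$q$, and it is invertible in $B$.

The Weierstrass polynomial of $H_a^+$ has $k$ distinct roots in $K$, as one sees
by specializing $p^a_j=0$ for $j>k$. One of them is $0$. Expansion at a root
$x_*$, defined by division by powers of this polynomial, maps $C$ to
$K((x-x_*))[[q]]$. There the equation $H_a=h$ can be solved for $x$. This gives
$k$ roots of $W_a$, distinct modulo $q$. For $x_*=0$ the root is $x_a(h)$. For
$x_*\ne0$ the image of $H_a$ lies in $K[[x-x_*,q]]$, so the root lies in
$K[[h,q]]$ and has constant term $x_*$. This proves (i).

By (i) and Lemma~\ref{lm:Y}, the element $V_a$ of $B$ is regular. The
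congruences in (ii) follow from \eqref{eq:base}.

Finally, $C$ embeds in $\Q((x))[[q,\bar p]]$. By \eqref{eq:base} and Hensel's
lemma, $H_a(X)=c+z^k$ has a unique solution $X(z)\equiv z$ modulo $\mm$. Then
$X(z)$ is a root of $W_a$, and so is every $X(\omega z)$. The claim about $Y$
follows from its definition. Integration by parts gives
$[x^j]H_a=\frac1j\Res x^{-j}dH_a$, and the substitution $x=X(z)$ turns this into
\eqref{eq:coef}.
\end{proof}

\section{Computation of the generating function}\label{sec:exact}

In this section we prove Theorem~\ref{th:exact}. Take $r=4$, $k_a=2$ and $p^a=p$
for all $a$. Then $\cF=4F$. The objects of \S\ref{ss:flat} do not depend on $a$,
so we write $H,W,V$. We have $[x^j]H=p_j$ and
$[x^{-j}]H=j\,\partial F/\partial p_j$ for $j\ge1$.

\subsection{Two regular theta series}
Put $Q=qV^2$, and denote the two roots of $W$ by $X_0,X_1$. For $m\in\Z$ let
$X_m=X_0^{1-m}X_1^mQ^{m(m-1)/2}$, and define
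$$
\Theta_1=\sum_mX_m,\qquad \Theta_2=\sum_{l<m}(m-l)^2X_lX_m.
$$
The transposition of $X_0$ and $X_1$ sends $X_m$ to $X_{1-m}$. So the
coefficient of each power of $Q$ in these sums is a symmetric Laurent polynomial
in the roots, and $\Theta_1,\Theta_2$ are elements of $B$.

\begin{lemma}\label{lm:theta}
The series $\Theta_1$ and $\Theta_2$ lie in $R[[h,q]]$.
\end{lemma}

\begin{proof}
We may check this in $K((h))[[q]]$, taking $X_0=x_a(h)$. Then $X_1$ is a regular
unit. Since $Y=-VX_0X_1$, we have $Y_a=-VX_1$, and therefore
$$
Y=Y_aX_0,\qquad Y'=qY_a^4/Y=Y_aX_2.
$$
By Proposition~\ref{pr:refl} the sum $X_0+X_2$ is regular. The product
$X_0X_2=QX_1^2$ is also regular. For $m\ge0$,
$$
X_{1-m}=X_1^{1-m}Q^{m(m-1)/2}X_0^m,\qquad
X_{1+m}=X_1^{1-m}Q^{m(m-1)/2}X_2^m.
$$
Both sums are invariant under the reflection $m\mapsto2-m$ of the indices. Hence
they are $q$-adically convergent series of symmetric polynomials in $X_0,X_2$
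with regular coefficients.
\end{proof}

\subsection{The parametrization}
For use in \S\ref{sec:asymp} we prove slightly more than \eqref{eq:main}.

\begin{proposition}\label{pr:param}
Let $\gamma\in\Q[[q]]$. Identity \eqref{eq:main} holds when $\wp$ is replaced by
$\wp+\gamma$ in the definition of $U$ and $\Lambda$.
\end{proposition}

\begin{proof}
Modulo $\mm$ we have $X_1=-X_0$, $X_0^2=h$ and $Q=q$. So $\Theta_1\equiv0$ and
$\Theta_2\equiv-h(1+O(q))$. By Lemma~\ref{lm:theta} and the preparation theorem,
\begin{equation}\label{eq:c}
-\Theta_2+\gamma(Q)\Theta_1^2=(h-c)\cdot(\text{a unit of }R[[h,q]])
\end{equation}
for some $c\in\mm R[[q]]$. Apply Lemma~\ref{lm:roots}(iii) with this $c$. Under
the substitution $h=c+z^2$, elements of $R[[h,q]]$ become power series in $z^2$.
Write $\ell_a=A+u$, with $A$ even and $u$ odd in $z$. Then
$X_0=ze^{-(A+u)/2}$ and $X_1=-e^uX_0$.

Put $\eta=\prod_{m\ge1}(1-Q^m)$. The Jacobi triple product identity states that
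$$
\sum_m(-e^u)^mQ^{m(m-1)/2}=-\eta^3e^{u/2}\theta(u;Q).
$$
Also $\Theta_2=(\sum X_m)(\sum m^2X_m)-(\sum mX_m)^2
=\Theta_1^2\,\partial_u^2\log\theta$. Consequently
$$
\Theta_1=-z\eta^3e^{-A/2}\theta(u;Q),\qquad
-\Theta_2+\gamma(Q)\Theta_1^2=z^2\eta^6e^{-A}\Omega(u;Q),
$$
where $\Omega=\theta^2(\wp+\gamma)=1+O(u^2)$.

By \eqref{eq:c}, $e^{-A}\Omega$ is a power series in $z^2$. It is congruent to
$1$ modulo $\mm$, so taking the logarithm gives $[A]_{<0}=[\log\Omega]_{<0}$.
The series
$$
\xi:=\frac{\theta(u;Q)}{\sqrt\Omega}=-\frac{\Theta_1}{z\eta^3\sqrt{e^{-A}\Omega}}
$$
is $z^{-1}$ times a power series in $z^2$. By the definition of $U$ and
$\Lambda$ we have $u=U(\xi;Q)$ and $\log\Omega=\Lambda(\xi;Q)$.

Finally, $Y=Vz^2e^{-A}$. The series $\log(Y/z^2)$ contains only negative powers
of $z$, while $\log V$ contains none. Hence $\alpha:=\log V$ equals
$A-[A]_{<0}$, and $Q=qe^{2\alpha}$.

Let $t_j\in\mm R[[q]]$ be the coefficient of $z^{j-2}$ in $\xi+\alpha$. We have
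shown that $\ell_a$ is the series $\ell$ of \eqref{eq:P} evaluated at these
$t_j$. Such an evaluation makes sense because each homogeneous part of each
coefficient of $\ell$ is a polynomial in $t$. By \eqref{eq:coef}, $p_j=P_j(t)$
and $j\,\partial F/\partial p_j=P_{-j}(t)$ for all $j\ge1$. Since $p=P(t)$ is
invertible and the number of nonzero $p_j$ was arbitrary, \eqref{eq:main}
follows.
\end{proof}

\subsection{Proof of Theorem~\ref{th:exact}}\label{ss:closed}
Identity \eqref{eq:main} is the case $\gamma=0$ of Proposition~\ref{pr:param}.

By \eqref{eq:main}, $(d_1+2)F_\kappa/\prod m_i!$ is the coefficient of
$\prod\bar p_i^{\,m_i}$ in $P_{-d_1-2}(t(\bar p))$, where $t(\bar p)$ is the
inverse of $\bar p_j=P_j(t)-\delta_{j2}$. Grade $t_j$ and $\bar p_j$ by $j-2$.
Then $P_j$, and hence $t_j(\bar p)$, is homogeneous of degree $j-2$. For $j>M$
no monomial of $t_j(\bar p)$ divides $\prod\bar p_i^{\,m_i}$. So we may set
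these $t_j$ to zero and keep only the first $M$ equations. Now
\eqref{eq:closed} is Jacobi's formula for a change of variables in a residue;
see \cite{Ge}. (For polynomial truncations of the $P_j$ it is Cauchy's formula
on a small torus $|t_1|=\dots=|t_M|$.)

The ring $\Q[G_2,G_4,G_6]$ contains all $G_k$ and is preserved by
$D=q\,d/dq$, which raises the weight by $2$ \cite{Za}. The substitution
$q\mapsto Q$ acts as $\sum_m(2\alpha)^mD^m/m!$. So all coefficients of the $P_j$
lie in this ring, and so does $F_\kappa$.

To bound the weight, put $\omega_j=1$ for odd $j$ and $\omega_j=2$ for even $j$,
and give $t_j$ and $\bar p_j$ the weight $-\omega_j$. Then $\alpha$, $U(\xi;Q)$
and $\Lambda(\xi;Q)$ have total weights $-2$, $-1$ and $0$. Of these three
series only $U$ is odd in $z$. Hence for odd $j$ every term of $P_{\pm j}$
contains a factor $U$. For even $j>0$ every term of $P_j-\delta_{j2}$ contains a
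factor $\alpha$ or two factors $U$. Thus for all $j\ge1$ the series
$P_j-\delta_{j2}$ has weight at most $-\omega_j$, and $P_{-j}$ has weight at
most $\omega_j-2$. Solving for $t$ by iteration, we see that $t_j(\bar p)$ has
weight at most $-\omega_j$. Therefore $F_\kappa$ has weight at most
$\sum_i\omega_{d_i+2}-2=2g+2e$. \qed

\section{Asymptotics and the volumes of the moduli spaces}\label{sec:asymp}

\subsection{Degeneration of the theta function}
Let $f$ be a polynomial in the series $D^aG_k(q)$ and $D^aG_2(q^2)$. By the
modular transformation law, $f(e^{-\eps})$ differs from a polynomial
$\ev f\in\Q[\pi^2,\eps^{-1}]$ by an exponentially small quantity as
$\eps\to0^+$. The map $\ev$ is a ring homomorphism, and
\begin{equation}\label{eq:ev}
\ev G_k=\frac{(k-1)!\,\zeta(k)}{\eps^k}-\frac{\delta_{k2}}{2\eps},\qquad
\ev Df=-\frac d{d\eps}\ev f.
\end{equation}
Applying it to the coefficients of $\theta$ gives
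$\ev\theta=e^{u^2/2\eps}\,\frac\eps\pi\sin\frac{\pi u}\eps$.

We use Proposition~\ref{pr:param} with $\gamma=2G_2(q)-8G_2(q^2)$. Then
$\ev\gamma=1/\eps$ and
$\ev(\wp+\gamma)=(\frac\eps\pi\sin\frac{\pi u}\eps)^{-2}$. The substitution
$q\mapsto Q$ becomes $\eps\mapsto\eps-2\alpha$. Therefore
\begin{equation}\label{eq:evl}
\ev\ell=\alpha+u+\Bigl[\frac{u^2}E\Bigr]_{<0},\qquad
u=\frac E\pi\arcsin\frac{\pi\xi}E,\qquad E=\eps-2\alpha.
\end{equation}
The coefficients $y_j=[z^{j-2}]\ev\ell=t_j+\cdots$, where $j\ge1$, can be taken
as new parameters. From now on $T$ and $f_a$ are evaluated at $y$.

\begin{proposition}\label{pr:arcsin}
We have $\ev\ell=\ell^0(y)$.
\end{proposition}

\begin{proof}
All series below are expanded in powers of $y$. The word ``regular'' now means a
power series in $z^2$.

Write $\pi\xi/E=\lambda(z)/z$, with $\lambda$ regular. Let
$b=\pi y_1/\eps+\cdots$ be the solution of $b=\lambda(b)$, and put
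$$
s=\frac b\pi,\qquad \rho=z\sqrt{1-b^2/z^2},\qquad
\phi=\frac1\pi\arcsin\frac bz.
$$
We have $z^2-\lambda^2=\rho^2\mu^2$, where $\mu$ is regular and equals $1$ at
$y=0$. Setting $z=0$ and comparing linear terms to fix the sign, we get
$\lambda(0)=b\mu(0)$. Hence
$$
\sin\Bigl(\arcsin\frac\lambda z-\arcsin\frac bz\Bigr)
=\rho\,\frac{\lambda-b\mu}{z^2}
$$
is $\rho$ times a regular series. Since the arcsine is odd,
\begin{equation}\label{eq:u}
u/E=\phi+\rho\psi\qquad\text{with $\psi$ regular}.
\end{equation}

The Taylor expansions of $(1-x^2)^{-1/2}$ and $(1-x^2)^{-1/2}\arcsin x$ give
\begin{equation}\label{eq:Psi}
\frac{1+2\phi}\rho=\sum_{d\ge-1}v(d)\,s^{d+1}z^{-d-2}.
\end{equation}
The series $\phi$ and $\rho$ are odd in $z$. So for any odd $u_1$ and any even
$\alpha_1$,
\begin{equation}\label{eq:pair}
\CT_z\frac{(u_1+2\alpha_1\phi)z^2}\rho
=\sum_{d\ge-1}v(d)\,s^{d+1}\,[z^d](u_1+\alpha_1).
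\end{equation}
By \eqref{eq:u}, the series $(u+2\alpha\phi-\eps\phi)z^2/\rho=z^2E\psi$ has no
constant term. Since $\CT(\phi z^2/\rho)=s$, formula \eqref{eq:pair} gives
\begin{equation}\label{eq:s}
s\,T(s)=\eps s.
\end{equation}
Thus $1-T(x)/\eps$ is the product of $1-s/x$ and an invertible power series in
$x$. Taking logarithms, we find
\begin{equation}\label{eq:lagr}
\frac{s^k}k=[x^{-k}]\sum_{m\ge1}\frac{T(x)^m}{m\,\eps^m}\quad(k\ge1),
\qquad\text{and so}\qquad
\frac{\partial f_a}{\partial y_{d+2}}=v(d)\,\frac{s^{a+d}}{a+d}.
\end{equation}

Fix $d\ge-1$, and denote $\partial/\partial y_{d+2}$ by a dot. Then $\dot\alpha$
is $z^d$ or $0$, according as $d$ is even or odd, and $\dot E=-2\dot\alpha$.
Since $\partial_b\phi=1/(\pi\rho)$ and $\partial_b\rho=-b/\rho$, formula
\eqref{eq:u} gives
$$
\dot u=\phi\dot E+\Gamma/\rho\qquad\text{with $\Gamma$ regular}.
$$
The derivative of $u^2/E$ equals
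$$
2(\phi+\rho\psi)\dot u-(\phi+\rho\psi)^2\dot E
=2\phi\dot u-\phi^2\dot E+(2\psi\Gamma-\rho^2\psi^2\dot E),
$$
and the last bracket is regular. So the derivative of $\ev\ell$ is
$$
L=\dot\alpha+\dot u+[\,2\phi\dot u-\phi^2\dot E\,]_{<0}.
$$
By the definition of $y$ we have $\dot u+\dot\alpha=z^d+O(z^{-3})$. This means
that $\Gamma$ is the polynomial part of $\rho\,(z^d-\dot\alpha-\phi\dot E)$.
Thus $\Gamma$ is a polynomial in $z^2$ and $b$, and $L$ depends on $y$ only
through $b$. We now treat $b$ as an independent variable. At $b=0$ we have
$L=z^d$.

The derivative of $\dot u$ in $b$ is $C/\rho^3$, where
$C=(\dot E/\pi+\partial_b\Gamma)\rho^2+b\Gamma$ is a polynomial in $z^2$. This
derivative is $O(z^{-3})$, so $C$ does not depend on $z$. Setting $z=b$ gives
$C=b\,\Gamma(b)$. By \eqref{eq:pair},
$$
\Gamma(b)=\CT\frac{\Gamma z^2}{\rho^2}
=\CT\frac{(\dot u+2\dot\alpha\phi)z^2}\rho=v(d)\,s^{d+1}.
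$$
Next, $\partial_b(2\phi\dot u-\phi^2\dot E)=2\phi C/\rho^3+2\Gamma/(\pi\rho^2)$,
and $[\Gamma/\rho^2]_{<0}=\Gamma(b)/\rho^2$. Altogether,
$$
\partial_bL=\Gamma(b)\Bigl(\frac{b(1+2\phi)}{\rho^3}+\frac2{\pi\rho^2}\Bigr)
=v(d)\,s^{d+1}\,\partial_b\frac{1+2\phi}\rho.
$$
We integrate this using \eqref{eq:Psi}. For $j\ge0$ we obtain
$$
[z^{-j-2}]L=w(j)\,v(d)\,\frac{s^{d+j+2}}{d+j+2}.
$$
By \eqref{eq:lagr}, this is the derivative of $w(j)f_{j+2}$. So $\ev\ell$ and
$\ell^0(y)$ have the same partial derivatives, and both vanish at $y=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:asymp}}\label{ss:asymp}
By Propositions~\ref{pr:param} and~\ref{pr:arcsin}, identity \eqref{eq:main}
holds for $\ev F$ with $\ell$ replaced by $\ell^0$. The derivation of
\eqref{eq:closed} in \S\ref{ss:closed} used only the linear terms and the
homogeneity of the $P_j$, and these are unchanged. Hence
$\ev F_\kappa=\Phi_\kappa$.

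Give $\eps$, all $y_j$ and all $\bar p_j$ the degree one. The coefficients
$\ell_j=[z^{j-2}]\ell^0$, where $j\in\Z$, are homogeneous of degree one. The
series $P_j$ formed from $\ell^0$ are
\begin{equation}\label{eq:quad}
P_j=\delta_{j2}+\ell_j+\frac j4\,[z^{j-2}](\ell^0)^2
+(\text{terms of degree at least }3).
\end{equation}
So the part of lowest degree of $j\,\partial(\ev F)/\partial p_j$ is
$\ell_{-j}=w(j)f_{j+2}$, evaluated at $\bar p$. For $j\ge1$ we have
$w(j)=\pi^2j\,v(j-2)$. Take $j=d_1+2$ and differentiate \eqref{eq:f} in the
remaining $n-1$ variables. This gives the first term of \eqref{eq:two}. Each
further unit of degree contributes one more power of $\eps$. The second term is
computed in Appendix~\ref{app}.

A quasimodular form of weight at most $2g+2e$ is a linear combination of $1$, of
series $D^aG_k$, and of series $D^af$ with $f$ a cusp form of weight $k$, where
$k+2a\le2g+2e$ \cite[\S5]{Za}. The $N$-th coefficient of $D^aG_k$ is
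$N^a\sigma_{k-1}(N)$. By Deligne's bound \cite{De}, that of $D^af$ is
$O(N^{a+(k-1)/2+\delta})$, which is within the error term of
\eqref{eq:expansion}. Moreover $\ev D^af=0$, and by \eqref{eq:ev}
$$
\ev D^aG_k\equiv(a+k-1)!\,\zeta(k)\,\eps^{-a-k}\pmod{\Q[\eps^{-1}]}.
$$
Since $\pi$ is transcendental, the coefficient of $D^aG_k$ in $F_\kappa$ is
$c_{a,k}$. This proves \eqref{eq:expansion}. The first term of \eqref{eq:two} is
a rational multiple of $\pi^{2g}\eps^{2-n}$. Hence
\begin{equation}\label{eq:lead}
c_{e,2g}=\frac{\pi^2\prod_iv(d_i)}{\zeta(2g)},
\end{equation}
and all other nonzero $c_{a,k}$ have $a+k\le n-3$.

Finally let $\kappa=(9,-1^{13})$, so that $g=6$ and $e=0$. The weight is at most
$12$, so the error in \eqref{eq:expansion} is $c\,\tau(N)$, where $\tau$ is the
Ramanujan function and $c$ is a constant. By \eqref{eq:one} and \eqref{eq:ev},
the coefficients of $\Phi_\kappa$ are integral at the prime $691$. The number
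$\zeta(k)/\pi^k$ is a unit at $691$ for even $k\le10$, whereas
$\zeta(12)/\pi^{12}=691/638512875$. So
$c_{0,12}=\frac{9!!}{10!!}\,\pi^{12}/\zeta(12)$ is the only $c_{a,k}$ which is
not integral at $691$. Since $0=S_\kappa(1)=c+\sum c_{a,k}$, we get $c\ne0$. By
Rankin's theorem \cite{Ra}, $\sum_{N\le L}\tau(N)^2$ is asymptotic to a positive
multiple of $L^{12}$, so $\tau(N)$ is not $o(N^{11/2})$. \qed

\begin{proof}[Proof of Corollary~\ref{cor}]
We have $N^e\sigma_{2g-1}(N)\ge N^{n-3}$. The other divisor sums in
\eqref{eq:expansion} contribute $O(N^{n-4}\log N)$, and $g+e-\frac12<n-3$. So
the asymptotic formula follows from \eqref{eq:lead}. Since
$\sum_{N\le L}N^e\sigma_{2g-1}(N)\sim\zeta(2g)L^{n-2}/(n-2)$, formula
\eqref{eq:vol} gives \eqref{eq:K}.
\end{proof}

\section{Counting covers of all flat orbifolds of genus zero}\label{sec:general}

Let $k_1,\dots,k_r$ satisfy \eqref{eq:flat}. Apart from entries equal to $1$,
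which stand for additional branch points, this list is $(2,2,2,2)$, $(3,3,3)$,
$(2,4,4)$ or $(2,3,6)$. Triangulations of the sphere are the covers of the last
orbifold with all indices equal to $2$ over the first point and to $3$ over the
second \cite[\S2]{En}. The indices over the third point are the vertex degrees.
Quadrangulations arise in the same way from $(2,4,4)$.

\subsection{Theta functions}
Take variables $Y_0$ and $Y_{a,i}$, where $1\le i\le k_a$. Put $Y_{a,0}=Y_0$ and
$x_{a,i}=Y_{a,i-1}/Y_{a,i}$. Consider the involutions
$$
s_0:Y_0\mapsto\frac{q\prod_aY_{a,1}}{Y_0},\qquad
s_{a,i}:Y_{a,i}\mapsto\frac{Y_{a,i-1}Y_{a,i+1}}{Y_{a,i}}\quad(0<i<k_a),
$$
each fixing the other variables. These are the simple reflections of the affine
Weyl group of type $D_4$, $E_6$, $E_7$ or $E_8$, acting on the exponentials of
the fundamental weights. The $Y_{a,k_a}$ and $q$ are parameters, and $s_{a,i}$
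transposes $x_{a,i}$ and $x_{a,i+1}$.

Let $\chi_0$ and $\chi_{a,i}$, for $0<i<k_a$, be the sums of the monomials in
the orbits of $Y_0$ and $Y_{a,i}$. These orbit sums are theta functions of the
root lattice \cite[Ch.~12--13]{Kac}. An element of the orbit of a dominant
weight is obtained from that weight by subtracting simple roots, and the
exponent of $q$ counts the copies of the central root. The other reflections
generate the finite group $\prod_aS_{k_a}$. So the orbit sums are power series
in $q$ whose coefficients are Laurent polynomials, and
\begin{equation}\label{eq:chi}
\chi_0\equiv Y_0,\qquad
\chi_{a,i}\equiv Y_{a,k_a}\,e_{k_a-i}(x_{a,1},\dots,x_{a,k_a})\pmod q,
\end{equation}
where $e_j$ is the elementary symmetric polynomial. Give $Y_{a,i}$ the degree
$1-i/k_a$. By \eqref{eq:flat} the reflections preserve degrees, so the orbit
sums are homogeneous.

Now set $Y_{a,k_a}=(-1)^{k_a-1}$ and consider the ray
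\begin{equation}\label{eq:ray}
Y_0=h,\qquad x_{a,i}=e^{2\pi\sqrt{-1}\,(i-1)/k_a}\,h^{1/k_a}.
\end{equation}
By symmetry, only integer powers of $h$ occur in $\chi_{a,i}$ on this ray. Its
degree is not an integer, so it vanishes there. Define functions of degree zero
by
$$
\xi_{a,i}=(-1)^{i-1}\chi_{a,i}\,\chi_0^{\,i/k_a-1}.
$$
By \eqref{eq:chi}, for $q=0$ and $Y_0=1$ the $x_{a,i}$ are the roots of
$x^{k_a}+\sum_i\xi_{a,i}x^i-1$. Hence the $\xi_{a,i}$ are formal coordinates
transverse to the ray, and we can define power series in $\xi$ and $q$ by
$$
U_a(\xi;q)=\log\bigl(Y_0/x_{a,1}^{k_a}\bigr),\qquad
\Lambda(\xi;q)=\log(\chi_0/Y_0).
$$
We have $U_a(0;q)=0$. Modulo $q$ we have $\Lambda\equiv0$ and
$U_a\equiv\sum_i\xi_{a,i}+O(\xi^2)$.

\subsection{The counting theorem}
Given variables $t^a_j$, where $j\ge1$, and an auxiliary variable $\hat h$, put
$$
\xi_{a,i}=\sum_{j\equiv i\ (k_a)}t^a_j\,\hat h^{j/k_a-1},\qquad
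\alpha_a=\sum_{j\equiv0\ (k_a)}t^a_j\,\hat h^{j/k_a-1},\qquad
Q=q\exp\sum_a\frac{\alpha_a}{k_a},
$$
and for $j\ne0$ define
$$
P^a_j(t)=\frac{k_a}j\,[\hat h^{j/k_a-1}]
\exp\Bigl(\frac j{k_a}\bigl(\alpha_a+U_a(\xi;Q)+[\Lambda(\xi;Q)]_{<0}\bigr)\Bigr).
$$

\begin{theorem}\label{th:general}
The equations $p^a_j=P^a_j(t)$, where $j\ge1$, define an invertible formal
change of variables at the point $p^a_j=\delta_{j,k_a}$. In these variables,
$$
j\,\frac{\partial\cF}{\partial p^a_j}=P^a_{-j}(t)
\qquad\text{for all $a$ and all $j\ge1$}.
$$
\end{theorem}

\begin{proof}
The linear part of $P^a_j$ involves only the finitely many $t^b_i$ with
$i/k_b=j/k_a$, and it equals $t^a_j$ modulo $q$. This proves invertibility.

Evaluate the orbit sums at $Y_0=Y$, taking the roots of $W_a$ as the $x_{a,i}$.
Then $Y_{a,k_a}=(-1)^{k_a-1}V_a$. The values are symmetric in the roots, so they
lie in $B$. We claim that they are regular. Work in $K((h))[[q]]$ and take
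$x_{a,1}=x_a(h)$. By Lemmas~\ref{lm:Y} and~\ref{lm:roots}(i), all $Y_{a,i}$ with
$i\ge1$ are regular units. The monomials not involving $Y_0$ are therefore
regular. The reflection $s_0$ pairs the other monomials into regular multiples
of $Y^m+(Y')^m$ with $m>0$. These are regular, because $YY'$ is regular and so
is $Y+Y'$ by Proposition~\ref{pr:refl}.

Put $\alpha_a=\log V_a$, and multiply each $x_{a,i}$ by $V_a^{1/k_a}$. This
restores the normalization $Y_{a,k_a}=(-1)^{k_a-1}$. If we also replace $q$ by
$Q=q\prod_aV_a^{1/k_a}$, then each orbit sum is only multiplied by a power of
some $V_a$. So the normalized sums lie in $R[[h,q]]$. Modulo $\mm$ we have
$\chi_0\equiv h(1+O(q))$. Hence $\chi_0$ is $h-c$ times a unit, for some
$c\in\mm R[[q]]$.

Put $\hat h=h-c$ and expand the roots as in Lemma~\ref{lm:roots}(iii), ordering
them so that they reduce to \eqref{eq:ray} modulo $\mm$. Then $\alpha_a$ and
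$\hat h^{1-i/k_a}\xi_{a,i}$ are power series in $\hat h$ vanishing modulo $\mm$.
Their coefficients define the $t^a_j$. In the decomposition
$$
\Lambda(\xi;Q)=\log(\chi_0/\hat h)+\log(\hat h/Y)
$$
the first term contains no negative powers of $\hat h$, and the second contains
only negative powers. The rescaled root satisfies
$x_{a,1}^{k_a}=\hat h\,e^{\alpha_a-\ell_a}$, so
$$
\ell_a=\alpha_a+U_a(\xi;Q)+\log(\hat h/Y)
=\alpha_a+U_a(\xi;Q)+[\Lambda(\xi;Q)]_{<0}.
$$
The theorem now follows from \eqref{eq:coef}.
\end{proof}

\appendix
\section{Proof of the formula for the second coefficient}\label{app}

We keep the notation of \S\ref{ss:asymp}, and write
$\partial_j=\partial/\partial y_j$ and $B_j=[z^{j-2}](\ell^0)^2$. Let $F_3$ be
the part of $\ev F$ of degree three, with its arguments $\bar p$ renamed $y$.
The second term of \eqref{eq:two} is
$\partial_{d_1+2}\cdots\partial_{d_n+2}F_3$ at $y=0$.

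\subsection{Formula for $F_3$}
Inverting \eqref{eq:quad} to second order gives
$$
j\,\partial_jF_3=-\frac j4B_{-j}-\sum_{i\ge1}\frac i4B_i\,\partial_i\ell_{-j}.
$$
The series $\ell_{-j}/j$, for $j\ge1$, are the partial derivatives of the part
of $\ev F$ of degree two. Hence $i\,\partial_i\ell_{-j}=j\,\partial_j\ell_{-i}$,
and
$$
\partial_jF_3=-\frac14\sum_{i\ne0}B_i\,\partial_j\ell_{-i}
=-\frac1{12}\,\partial_j\sum_{a+b+c=2}\ell_a\ell_b\ell_c
+\frac14B_0\,\partial_j\ell_0 .
$$
By \eqref{eq:evl}, $B_0=[z^{-2}](u^2+2\alpha u^2/E)=\eps\ell_0$. In a triple of
integers with sum $2$, either one or two entries are positive. Substituting
$\ell_j=y_j$ for $j\ge1$ and $\ell_{-j}=w(j)f_{j+2}$ for $j\ge0$, we obtain
\begin{multline}\label{eq:F3}
F_3=\frac\eps2f_2^2-\frac14\sum_{a,b\ge1}y_ay_b\,w(a+b-2)f_{a+b}\\
-\frac14\sum_{j,j'\ge0}y_{j+j'+2}\,w(j)w(j')f_{j+2}f_{j'+2}.
\end{multline}

\subsection{Extraction of coefficients}
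For $J\subset\{1,\dots,n\}$ put $m=|J|$ and $d_J=\sum_{k\in J}d_k$. Let
$\langle f\rangle_J$ be the value of
$\prod_{k\in J}\bigl(v(d_k)^{-1}\partial_{d_k+2}\bigr)f$ at $y=0$. By
\eqref{eq:f} and \eqref{eq:lagr}, if $d_J=-a$ then
$$
\langle f_a\rangle_J=(m-2)!\,\eps^{1-m},\qquad
\langle s^a\rangle_J=a\,(m-1)!\,\eps^{-m}.
$$

\begin{lemma}\label{lm:prod}
If $a,b\ge2$ and $d_J=-a-b$, then
$$
\langle f_af_b\rangle_J=\frac{(m-3)!}{\eps^{m-2}}\,
\bigl(\Sigma_1-(m-2)\Sigma_2\bigr),
$$
where $\Sigma_1=\sum_{k\in J}\bigl(\frac1{a+d_k}+\frac1{b+d_k}\bigr)$ and
$\Sigma_2=\frac1a+\frac1b$.
\end{lemma}

\begin{proof}
We have
$$
f_a=\sum_{d\ge-1}v(d)\,y_{d+2}\frac{s^{a+d}}{a+d}-\eps\,\frac{s^a}a,
$$
since by \eqref{eq:s} and \eqref{eq:lagr} the two sides have the same partial
derivatives, and both vanish at $y=0$. Multiply this by the same expression for
$f_b$ and apply $\eps^{m-2}\langle\,\cdot\,\rangle_J$. The product of the two
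sums contributes
$$
(m-3)!\sum_{k\ne l}\frac{a+b+d_k+d_l}{(a+d_k)(b+d_l)}=(m-3)!\,(m-1)\,\Sigma_1.
$$
The two mixed products contribute $-(m-2)!\,(\Sigma_1+m\Sigma_2)$. The last
product contributes $(m-1)!\,\Sigma_2$. Adding these gives the result.
\end{proof}

Now apply $\langle\,\cdot\,\rangle_{\{1,\dots,n\}}$ to \eqref{eq:F3}. For the
first term use Lemma~\ref{lm:prod} with $m=n$. For the second use the value of
$\langle f_a\rangle_J$ with $m=n-2$. For the third use Lemma~\ref{lm:prod} with
$m=n-1$, together with the symmetry between $j$ and $j'$. The results are the
three terms of \eqref{eq:beta}, in this order, each multiplied by
$(n-4)!\,\eps^{3-n}$. This completes the proof of Theorem~\ref{th:asymp}.

\end{document}
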